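# A short proof of the Beals characterization in Wiener spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amour, Lascar and Nourrigat proved that an operator on a Wiener space whose iterated commutators with positions and momenta satisfy product bounds is a Weyl pseudodifferential operator. We give a short elementary proof. It uses the exponential series, the fundamental theorem of calculus for the heat kernel, and the mean value inequality. It also gives more: the constant is explicit, every $h>0$ is allowed, and two derivatives per variable are lost instead of four. The loss of two is optimal.

## 1. The theorem

Let $(i,H,B)$ be an abstract Wiener space, so that $B'\subset H\subset B$. Let $h>0$, and let $\mu$ be the Gaussian measure of variance $h/2$ on $B$. Fix an orthonormal basis $e_1,e_2,\dots$ of $H$ with $e_j\in B'$, and a summable sequence $\varepsilon_j\ge0$. For $X=(x,\xi)\in B^2$ put
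$$X_{2j-1}=e_j(x),\qquad X_{2j}=e_j(\xi),\qquad \lambda_{2j-1}=\lambda_{2j}=\varepsilon_j .$$

Let $\mathcal M_m$ be the set of finitely supported sequences $\gamma=(\gamma_k)$ with entries in $\{0,\dots,m\}$. Write $\partial^\gamma=\prod_k\partial_{X_k}^{\gamma_k}$ and $\lambda^\gamma=\prod_k\lambda_k^{\gamma_k}$. The class $S_m(M,\varepsilon)$ consists of the functions $F:H^2\to\mathbb C$ such that, for every $\gamma\in\mathcal M_m$, the derivative $\partial^\gamma F$ exists, is continuous, and satisfies $|\partial^\gamma F|\le M\lambda^\gamma$.

The position and momentum operators $Q_j,P_j$ and the Weyl operator $\mathrm{Op}^{\rm weyl}_h(F)$ of [AJN] are recalled in Section 2. For a bounded operator $A$ on $L^2(B,\mu)$, set
$$\mathrm{ad}^\gamma A=\prod_j(\mathrm{ad}\,P_j)^{\gamma_{2j-1}}\prod_j(\mathrm{ad}\,Q_j)^{\gamma_{2j}}A ,$$
which is a priori a sesquilinear form. We say that $A$ satisfies $(C_r)$ if
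$$\mathrm{ad}^\gamma A\ \text{ is bounded and }\ \|\mathrm{ad}^\gamma A\|\le M h^{|\gamma|}\lambda^\gamma\qquad\text{for all }\gamma\in\mathcal M_r .$$

**Theorem A** ([ALN1, Theorem 1.2]). *Let $m\ge2$ and $0<h<1$. If $A$ satisfies $(C_{m+4})$, then $A=\mathrm{Op}^{\rm weyl}_h(F)$ for some $F\in S_m(M',\varepsilon)$, where*
$$M'=M\prod_j(1+KS_\varepsilon^2h\varepsilon_j^2),\qquad S_\varepsilon=\sup_j\max(1,\varepsilon_j^2),$$
*and $K$ is a universal constant.*

We prove the following stronger statement.

**Theorem 1.** *Let $m\ge2$ and $h>0$. If $A$ satisfies $(C_{m+2})$, then $A=\mathrm{Op}^{\rm weyl}_h(F)$ for some $F\in S_m(M',\varepsilon)$, where*
$$M'=M\prod_j\Big(1+\frac h2\,\varepsilon_j^2\Big)^2 .$$

For $h<1$ we have $(1+\frac h2\varepsilon_j^2)^2\le1+\frac54S_\varepsilon^2h\varepsilon_j^2$. So Theorem 1 contains Theorem A, with $K=5/4$.

### Previous proofs

In finite dimension the characterization is due to Beals [Be]; see also Cordes [Co]. Short proofs have been given with Gabor frames [CHP] and with quantum harmonic analysis [FvL]. They work in a fixed dimension, whereas the main difficulty in Theorem A is uniformity in the dimension.

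The only proof of Theorem A that I know is the original one. Its scheme is used again in [ALN2, Theorem 1.9] for another symbol class. It has four stages.

1. A composition formula for Wick symbols turns the commutator bounds into bounds on the Wick bi-symbol.
2. An oscillatory integral, estimated by Unterberger's method, recovers partial Weyl symbols from the bi-symbol. This costs two derivatives and a constant exponential in the dimension.
3. A decomposition built from partial heat operators compensates for that constant. This costs two more derivatives.
4. The limit is identified using heat operators on infinite-dimensional complements and the injectivity of the Wick symbol.

### What is new

One inequality on $\mathbb R^{2n}$, Proposition 3, replaces the first three stages. In it, the same two derivatives both recover the symbol and supply the small factor $h\varepsilon_j^2$. The term without derivatives has coefficient exactly $1$, so there is no exponential constant to compensate.

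The fourth stage is replaced by the observation that the Weyl symbols of the finite-dimensional compressions of $A$ are Gaussian averages of one another. No Wick calculus, oscillatory integral or infinite-dimensional heat operator appears, and no result of [ALN1] is used.

Two ingredients have known sources. Lemma 2 is the dual form of the trace norm formula for quantized Gaussians. Its isotropic case goes back to Cahill and Glauber [CG]; see also Berger and Coburn [BC]. Dereziński and Karczmarczyk [DK] treat general Gaussians and, following Cordes and Kato, use them in the opposite direction, to bound an operator by its symbol. We prove the lemma directly. The idea of expanding a product over subsets of the variables comes from [AJN, ALN1].

## 2. Definitions

**On $\mathbb R^n$.** The Wigner function of $\phi,\psi\in\mathcal S(\mathbb R^n)$ is
$$w_{\phi,\psi}(x,\xi)=(2\pi h)^{-n}\int e^{-iy\cdot\xi/h}\,\phi(x+\tfrac y2)\,\overline{\psi(x-\tfrac y2)}\,dy .$$
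For $a\in\mathcal S'(\mathbb R^{2n})$, the Weyl operator is defined by $\langle\mathrm{Op}(a)\phi,\psi\rangle=\int a\,w_{\phi,\psi}$, the integral being the distributional pairing. By the Schwartz kernel theorem, each bounded operator on $L^2(\mathbb R^n)$ equals $\mathrm{Op}(a)$ for a unique $a\in\mathcal S'(\mathbb R^{2n})$; see [Fo, Chapters 1–2]. Put
$$\Omega_n(u)=(\pi h)^{-n/4}e^{-|u|^2/(2h)},\qquad \rho_n(X)=(\pi h)^{-n}e^{-|X|^2/h}.$$
The following standard identities come directly from the definitions.

* **(W1)** $w_{\phi\otimes\phi',\psi\otimes\psi'}=w_{\phi,\psi}\otimes w_{\phi',\psi'}$, and $w_{\Omega_n,\Omega_n}=\rho_n$.
* **(W2)** $w_{\phi,\phi}(\,\cdot-X)=w_{T_X\phi,T_X\phi}$, where $T_{(x,\xi)}\phi(u)=e^{i\xi\cdot u/h}\phi(u-x)$ is unitary.
* **(W3)** $[u_j,\mathrm{Op}(a)]=ih\,\mathrm{Op}(\partial_{\xi_j}a)$ and $[\frac hi\partial_{u_j},\mathrm{Op}(a)]=-ih\,\mathrm{Op}(\partial_{x_j}a)$, as forms on $\mathcal S(\mathbb R^n)$.

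**On the Wiener space.** For $v\in H$ let $\ell_v=\sum_j(v\cdot e_j)\,e_j(\cdot)\in L^2(B,\mu)$. If $\mathbf v=(v_1,\dots,v_d)$ is orthonormal in $H$, then $\ell_{\mathbf v}=(\ell_{v_1},\dots,\ell_{v_d})$ has probability density $\Omega_d^2$. Hence
$$J_{\mathbf v}\phi=(\phi/\Omega_d)\circ\ell_{\mathbf v}$$
defines an isometry $L^2(\mathbb R^d)\to L^2(B,\mu)$. The test space $\mathcal D$ is the union of the spaces $J_{\mathbf v}\mathcal S(\mathbb R^d)$. We write $J_n$ for $J_{(e_1,\dots,e_n)}$. The subspace $\mathcal D_0=\bigcup_nJ_n\mathcal S(\mathbb R^n)$ is dense in $L^2(B,\mu)$.

The operators $Q_j,P_j$ preserve $\mathcal D$, and for $j\le n$ they satisfy
$$Q_jJ_n\phi=J_n(u_j\phi),\qquad P_jJ_n\phi=J_n(\tfrac hi\partial_{u_j}\phi).\tag{1}$$
If $L$ is one of them and $q$ is a form on $\mathcal D$, then $(\mathrm{ad}\,L)q$ is the form $q(f,Lg)-q(Lf,g)$.

Let $\pi_nX=(X_1,\dots,X_{2n})$, and regard $\mathbb R^{2n}$ as a subspace of $H^2$. Under $\mu\otimes\mu$, the variable $\pi_n$ has density $\rho_n$. A symbol $F\in S_1(M,\varepsilon)$ is quantized through its stochastic extension $\widetilde F$, which by definition satisfies
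$$\widetilde F=\lim_{n\to\infty}F\circ\pi_n\quad\text{in }L^1(B^2,\mu\otimes\mu).\tag{2}$$
The Weyl form of $F$ on $\mathcal D$ is
$$q_F(J_{\mathbf v}\phi,J_{\mathbf v}\psi)=\int_{B^2}\widetilde F(x,\xi)\,\frac{w_{\phi,\psi}}{\rho_d}\big(\ell_{\mathbf v}(x),\ell_{\mathbf v}(\xi)\big)\,d\mu(x)\,d\mu(\xi).\tag{3}$$
This is [AJN, Definitions 1.2 and 4.4]. In [ALN1, §2.3] the same form is presented through its values on coherent states.

For $F\in S_2(M,\varepsilon)$, the operator $\mathrm{Op}^{\rm weyl}_h(F)$ is the bounded operator whose form is $q_F$. It exists by [AJN, Theorem 1.4]. That theorem serves only to give the notation its meaning, and Section 5.1 shows that we can do without it.

## 3. An inequality on $\mathbb R^{2n}$

For $s>0$ let $g_s(x)=(\pi hs)^{-1/2}e^{-x^2/(hs)}$ on $\mathbb R$. For $\mathbf s\in(0,1]^{2n}$ let $G_{\mathbf s}(X)=\prod_kg_{s_k}(X_k)$.

**Lemma 2.** *If $a\in\mathcal S'(\mathbb R^{2n})$ and $\mathrm{Op}(a)$ is bounded, then for all $\mathbf s\in(0,1]^{2n}$,*
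$$\|G_{\mathbf s}*a\|_\infty\le\|\mathrm{Op}(a)\|\prod_{k=1}^{2n}s_k^{-1/2}.$$

*Proof.* Let $s,t\in(0,1]$, and put $b=\frac{1/s+t}{4h}$ and $c=\frac{1/s-t}{2h}$. Then $c\ge0$ and $2b-c=t/h>0$. Expanding $e^{-cuv}$ gives
$$g_s\Big(\frac{u+v}2\Big)e^{-t(u-v)^2/(4h)}=(\pi hs)^{-1/2}e^{-b(u^2+v^2)}e^{-cuv}=\sum_{\nu\ge0}(-1)^\nu\phi_\nu(u)\phi_\nu(v),$$
where $\phi_\nu(u)=(\pi hs)^{-1/4}(c^\nu/\nu!)^{1/2}u^\nu e^{-bu^2}$.

The series converges in $\mathcal S(\mathbb R^2)$. Indeed, each derivative of the partial sums converges locally uniformly and is dominated by a fixed polynomial times $e^{-b(u^2+v^2)+c|uv|}$, and $c<2b$.

Set $u=x+y/2$ and $v=x-y/2$, multiply by $(2\pi h)^{-1}e^{-iy\xi/h}$, and integrate in $y$. This gives
$$g_s(x)g_t(\xi)=\sum_\nu(-1)^\nu w_{\phi_\nu,\phi_\nu}(x,\xi)\quad\text{in }\mathcal S(\mathbb R^2).$$
Moreover,
$$\sum_\nu\|\phi_\nu\|^2=(\pi hs)^{-1/2}\int e^{-(2b-c)u^2}du=(st)^{-1/2}.$$

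Taking tensor products and using (W1), we get $G_{\mathbf s}=\sum_{\nu\in\mathbb N^n}(-1)^{|\nu|}w_{\Phi_\nu,\Phi_\nu}$ in $\mathcal S(\mathbb R^{2n})$, with $\sum_\nu\|\Phi_\nu\|^2=\prod_ks_k^{-1/2}$. Since $G_{\mathbf s}$ is even, (W2) gives
$$(G_{\mathbf s}*a)(X)=\sum_\nu(-1)^{|\nu|}\langle\mathrm{Op}(a)T_X\Phi_\nu,T_X\Phi_\nu\rangle .$$
The bound follows. ∎

The factor $s^{-1/2}$ equals $1$ at $s=1$ and is integrable at $s=0$. We can therefore integrate the heat equation back to time $0$, separately in each variable. For $I\subset\{1,\dots,2n\}$ write $\partial_I^2=\prod_{k\in I}\partial_{X_k}^2$.

**Proposition 3.** *Let $a\in\mathcal S'(\mathbb R^{2n})$, and suppose that $\mathrm{Op}(\partial_I^2a)$ is bounded for every $I\subset\{1,\dots,2n\}$, including $I=\emptyset$. Then $a$ is a bounded continuous function, and*
$$\|a\|_\infty\le\sum_{I}\Big(\frac h2\Big)^{|I|}\|\mathrm{Op}(\partial_I^2a)\| .$$

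*Proof.* Since $\partial_sg_s=\frac h4g_s''$, we have for $0<\eta<1$
$$g_\eta=g_1-\frac h4\int_\eta^1g_s''\,ds\quad\text{in }\mathcal S(\mathbb R).$$
Take the tensor product of $2n$ copies of this identity and convolve with $a$:
$$G_{(\eta,\dots,\eta)}*a=\sum_I\Big(-\frac h4\Big)^{|I|}\int_{[\eta,1]^I}G_{\mathbf s}*\partial_I^2a\ \prod_{k\in I}ds_k ,$$
where $s_k=1$ for $k\notin I$.

By Lemma 2, the integrand is bounded by $\|\mathrm{Op}(\partial_I^2a)\|\prod_{k\in I}s_k^{-1/2}$, and $\int_0^1s^{-1/2}ds=2$. So as $\eta\to0$, the right side converges uniformly to a continuous function satisfying the stated bound. The left side converges to $a$ in $\mathcal S'$. ∎

## 4. Proof of Theorem 1

**Step 1: compress.** Let $a_n\in\mathcal S'(\mathbb R^{2n})$ be the Weyl symbol of the bounded operator $J_n^*AJ_n$. If $\gamma\in\mathcal M_{m+2}$ is supported in $\{1,\dots,2n\}$, then (1), (W3) and $(C_{m+2})$ give
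$$\|\mathrm{Op}(\partial^\gamma a_n)\|=h^{-|\gamma|}\,\|J_n^*(\mathrm{ad}^\gamma A)J_n\|\le M\lambda^\gamma .$$
For $\gamma\in\mathcal M_m$ supported in $\{1,\dots,2n\}$, Proposition 3 therefore applies to $\partial^\gamma a_n$. It shows that $\partial^\gamma a_n$ is continuous and
$$\|\partial^\gamma a_n\|_\infty\le M\lambda^\gamma\sum_I\prod_{k\in I}\frac{h\lambda_k^2}2=M\lambda^\gamma\prod_{k=1}^{2n}\Big(1+\frac{h\lambda_k^2}2\Big)\le M'\lambda^\gamma .\tag{4}$$
Being continuous, these distributional derivatives are classical ones. Thus $F_n=a_n\circ\pi_n$ belongs to $S_m(M',\varepsilon)$. If $\dim H=n$ is finite, take $F=F_n$ and the proof is complete. Assume from now on that $\dim H=\infty$.

**Step 2: pass to the limit.** For $p>n$ we have $J_n\phi=J_p(\phi\otimes\Omega_{p-n})$. By (W1),
$$\int a_n\,w_{\phi,\psi}=\langle AJ_n\phi,J_n\psi\rangle=\int a_p\,(w_{\phi,\psi}\otimes\rho_{p-n}).$$
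By uniqueness of the Weyl symbol, with $Y=(Y_{2n+1},\dots,Y_{2p})$,
$$a_n(Z)=\int a_p(Z,Y)\,\rho_{p-n}(Y)\,dY\qquad(Z\in\mathbb R^{2n}).\tag{5}$$

Fix $\gamma\in\mathcal M_m$, and take $n$ so large that $\gamma$ is supported in $\{1,\dots,2n\}$. For $X\in H^2$, differentiating (5) gives
$$\partial^\gamma F_p(X)-\partial^\gamma F_n(X)=\int\big[\partial^\gamma a_p(\pi_pX)-\partial^\gamma a_p(\pi_nX,Y)\big]\rho_{p-n}(Y)\,dY .$$
For $2n<k\le2p$ we have $\gamma_k=0$, so the multi-index of $\partial_{X_k}\partial^\gamma$ is still in $\mathcal M_m$. Hence (4) gives $|\partial_{X_k}\partial^\gamma a_p|\le M'\lambda^\gamma\lambda_k$. Also $\int|Y_k|\,\rho_{p-n}(Y)\,dY\le\sqrt h$. The mean value inequality now yields
$$|\partial^\gamma F_p(X)-\partial^\gamma F_n(X)|\le M'\lambda^\gamma\sum_{k>2n}\lambda_k\big(|X_k|+\sqrt h\big).\tag{6}$$

Since $|X_k|\le|X|$ and $\sum_k\lambda_k<\infty$, each sequence $(\partial^\gamma F_n)_n$ converges uniformly on bounded subsets of $H^2$. Hence $F=\lim F_n$ belongs to $S_m(M',\varepsilon)$.

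**Step 3: identify the operator.** In (6) take $\gamma=0$ and $X\in\mathbb R^{2n}$, so that $X_k=0$ for $k>2n$. Letting $p\to\infty$ gives
$$\sup_{\mathbb R^{2n}}|F-a_n|\le M'\sqrt h\sum_{k>2n}\lambda_k ,$$
which tends to $0$ as $n\to\infty$. By (2), the functions $a_p\circ\pi_p$ on $B^2$ therefore converge in measure to $\widetilde F$. They are bounded by $M'$.

Let $\phi,\psi\in\mathcal S(\mathbb R^n)$. The function $(w_{\phi,\psi}/\rho_n)\circ\pi_n$ is integrable on $B^2$. So (3), dominated convergence and (5) give
$$q_F(J_n\phi,J_n\psi)=\lim_{p\to\infty}\iint a_p(Z,Y)\,w_{\phi,\psi}(Z)\,\rho_{p-n}(Y)\,dZ\,dY=\int a_n\,w_{\phi,\psi}=\langle AJ_n\phi,J_n\psi\rangle .$$
Since $\mathcal D_0$ is dense, $\mathrm{Op}^{\rm weyl}_h(F)=A$. ∎

## 5. Complements

This section is not needed for Theorem 1.

### 5.1. The boundedness theorem of [AJN] can be avoided

Step 3 shows that $q_F(f,g)=\langle Af,g\rangle$ on $\mathcal D_0$. This identity extends to $\mathcal D$ without knowing beforehand that $q_F$ is bounded.

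Fix $\phi,\psi\in\mathcal S(\mathbb R^d)$ and let the orthonormal family $\mathbf v\in H^d$ vary. The law of $\ell_{\mathbf v}$ does not depend on $\mathbf v$, and $\mathbf v\mapsto\ell_{\mathbf v}$ is continuous in probability. Approximate $\phi/\Omega_d$ and $\psi/\Omega_d$ in $L^2(\Omega_d^2\,du)$, and $w_{\phi,\psi}/\rho_d$ in $L^1(\rho_d\,dX)$, by bounded continuous functions. Since $A$ and $\widetilde F$ are bounded, it follows that $\langle AJ_{\mathbf v}\phi,J_{\mathbf v}\psi\rangle$ and the right side of (3) are continuous in $\mathbf v$.

They agree when $\mathbf v$ lies in the span of finitely many $e_j$, because then $J_{\mathbf v}\phi,J_{\mathbf v}\psi\in\mathcal D_0$. Such families are dense, by truncation and Gram–Schmidt. So $q_F$ is the form of $A$ on all of $\mathcal D$.

The rest of Section 4 uses only $m\ge1$. Hence Theorem 1 also holds for $m=1$.

### 5.2. The loss of two derivatives is optimal

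**Proposition 4.** *For every $m\ge1$, Theorem 1 becomes false if $(C_{m+2})$ is replaced by $(C_{m+1})$, whatever the value of $M'$.*

*Proof.* Take $H=\mathbb R$, and identify $L^2(B,\mu)$ with $L^2(\mathbb R)$ by $J_1$. Let $a(x,\xi)=\theta(x)\theta(\xi)$, where $\theta(x)=x^me^{-x}\mathbf 1_{x>0}$. The distributions $\theta,\theta',\dots,\theta^{(m+1)}$ are finite measures. Hence so is $\partial^\gamma a$ for every $\gamma\in\mathcal M_{m+1}$.

By Cauchy–Schwarz, $|w_{\phi,\psi}|\le(\pi h)^{-1}\|\phi\|\|\psi\|$, so the Weyl operator of a finite measure is bounded. Thus $A=\mathrm{Op}(a)$ satisfies $(C_{m+1})$ with $\varepsilon_1=1$ and some $M$. But $a$ is its only Weyl symbol, and $\partial_x^ma$ jumps across the half-line $x=0$, $\xi>0$. ∎

### 5.3. The constant has the right form

**Proposition 5.** *Let $H=\mathbb R^n$, and suppose $h\varepsilon_j^2\le1$ for all $j$. There is an operator satisfying $(C_r)$ for every $r$, with $M=1$, whose symbol satisfies $a(0)\ge\prod_j(1+h\varepsilon_j^2/72)$.*

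*Proof.* By taking tensor products we may assume $n=1$. Put $\tau=h\varepsilon^2$. The unitaries $U=\mathrm{Op}(e^{i\varepsilon x})$ and $V=\mathrm{Op}(e^{i\varepsilon\xi})$ satisfy $VU=e^{i\tau}UV$. Let $\kappa=|e^{i\tau}-1|$, so that $\tau/2\le\kappa\le1$.

For a unit vector $f$ put $\delta=\|Uf-f\|^2+\|Vf-f\|^2$. Then
$$\delta\ge|\langle[U-1,V-1]f,f\rangle|=\kappa\,|\langle Vf,U^*f\rangle|\ge\kappa\big(1-\tfrac12\|Vf-U^*f\|^2\big)\ge\kappa(1-\delta).$$
Hence $\delta\ge\tau/4$. Since $\|f+Uf+Vf\|^2\le9-\delta$, we get $\|1+U+V\|\le R$, where $R=(9-\tau/4)^{1/2}$.

The symbol $a=(1+e^{i\varepsilon x}+e^{i\varepsilon\xi})/R$ therefore satisfies $\|\mathrm{Op}(\partial^\gamma a)\|\le\varepsilon^{|\gamma|}$ for all $\gamma$. Finally, $a(0)=(1-\tau/36)^{-1/2}\ge1+\tau/72$. ∎
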